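\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\bf Q}}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\I{\mathcal I}
\def\B{\mathcal B}
\def\e{\epsilon}
\def\wh{\widehat}
\def\id{{\rm id}}
\newcommand{\normm}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A Jewett--Krieger theorem for cubic averages]{A Jewett--Krieger theorem for cubic averages of commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donoso and Sun obtained the almost everywhere convergence of cubic averages from a topological model of an extension of the given system. We prove that every ergodic system $(X,\mu,S,T)$ with two commuting transformations has itself a strictly ergodic model in which
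\[\frac1{NM}\sum_{i=0}^{N-1}\sum_{j=0}^{M-1}f_0(S^ix)f_1(T^jx)f_2(S^iT^jx)\]
converges uniformly in $x$ as $N,M\to\infty$, for all continuous $f_0,f_1,f_2$. The space of dynamical cubes of this model is strictly ergodic, which answers their question. Both statements hold in every dimension when each transformation is ergodic. The main tool is a relative Jewett--Krieger theorem for $\Z^d$ that controls the averages along every line in a prescribed set of directions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform convergence for cubic averages}
Throughout, a \emph{system} $(X,\mu,T_1,\dots,T_d)$ is a standard probability space with $d$ commuting invertible measure preserving transformations. For $n\in\Z^d$ and $J\subseteq[d]=\{1,\dots,d\}$, put $T^n_J=\prod_{i\in J}T_i^{n_i}$ and $T^n=T^n_{[d]}$. The \emph{cubic averages} are
\begin{equation}\label{cubic}
\frac1{|I_1|\cdots|I_d|}\sum_{n\in I_1\times\dots\times I_d}\ \prod_{J\subseteq[d]}f_J(T^n_Jx),
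\end{equation}
where $I_1,\dots,I_d$ are intervals of integers.

For a single transformation, their convergence in $L^2$ is due to Bergelson \cite{B} and to Host and Kra \cite{HK}. Almost everywhere convergence is due to Assani \cite{As} and to Chu and Frantzikinakis \cite{CF}. For commuting transformations, Austin \cite{Au}, Host \cite{H} and Chu \cite{Chu} treated norm convergence. Donoso and Sun then proved almost everywhere convergence along $[0,N)^d$, first for $d=2$ \cite{DS2} and later for all $d$ \cite{DS3}.

The theorem of Jewett and Krieger \cite{J,K} shows that the exceptional set in Birkhoff's theorem can be removed: in a suitable model, the ergodic averages of all continuous functions converge uniformly. We prove that this is also true of cubic averages.

\begin{thm}\label{main}
Every ergodic system $(X,\mu,S,T)$ has a strictly ergodic model $\wh X$ such that, for all $f_0,f_1,f_2\in C(\wh X)$, the averages
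\[\frac1{|I_1||I_2|}\sum_{i\in I_1,\,j\in I_2}f_0(S^ix)f_1(T^jx)f_2(S^iT^jx)\]
converge uniformly on $\wh X$ as $\min(|I_1|,|I_2|)\to\infty$.
\end{thm}

The two lengths are unrelated and the intervals may be located anywhere. Neither $S$ nor $T$ is assumed ergodic, and the action need not be free. For ergodic generators we obtain all dimensions.

\begin{thm}\label{maind}
Let $(X,\mu,T_1,\dots,T_d)$ be a system in which each $T_i$ is ergodic. Then it has a strictly ergodic model on which the averages \eqref{cubic} converge uniformly as $\min_i|I_i|\to\infty$, for all continuous functions $f_J$.
\end{thm}

For one transformation, related results on convergence at every point appear in the work of Gutman and Lian \cite{GL}.

We do not obtain the case of $d\ge3$ non-ergodic transformations. We also prove nothing positive about the diagonal averages $\frac1N\sum_nf(S^nx)f'(T^nx)$; see \cite{O1,O2} for recent progress around that problem. For them the analogue of Theorem \ref{main} is false (Remark \ref{obstruction}).

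\subsection{Strict ergodicity for dynamical cubes}
For a topological system $\wh X$, the space of \emph{dynamical cubes} of \cite{DS1,DS3} is
\[\Q(\wh X)=\overline{\{(T^n_Jx)_{J\subseteq[d]}:x\in\wh X,\ n\in\Z^d\}}.\]
The $i$-th \emph{face transformation} applies $T_i$ to the coordinates indexed by sets containing $i$. Let $\mathcal G$ be the group generated by the face transformations and the diagonal action of $\Z^d$.

Huang, Shao and Ye \cite{HSY} found a model with $(\Q(\wh X),\mathcal G)$ strictly ergodic when $T_1=\dots=T_d$. Donoso and Sun \cite{DS2,DS3} found one for a suitable extension of any ergodic system. For two transformations they asked whether the extension can be avoided \cite[Question 1.2]{DS2}. The answer is yes.

\begin{thm}\label{cubes}
In the models of Theorems \ref{main} and \ref{maind}, the system $(\Q(\wh X),\mathcal G)$ is strictly ergodic. Moreover, for every $x\in\wh X$, the set of cubes whose first vertex is $x$ carries exactly one probability measure invariant under the face transformations.
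\end{thm}

The averages in Theorem \ref{main} involve the single row and the single column through $x$. Unique ergodicity of the whole action gives no control on these, so the relative Jewett--Krieger theorem of Weiss and Rosenthal (see \cite{W,W2}) is not enough. For $g\in\Z^d$, call a topological system \emph{$g$-uniform} if
\[A^g_Nf=\frac1N\sum_{i=0}^{N-1}f\circ T^{ig}\]
converges uniformly for every continuous $f$. Our main tool is the following.

\begin{thm}\label{JK}
Let $(X,\mu,T_1,\dots,T_d)$ be ergodic, and let $\pi\colon X\to B$ be a measurable factor map onto a strictly ergodic system. Let $\mathcal V\subseteq\Z^d$ be a nonempty set such that, for each $g\in\mathcal V$,
\begin{enumerate}
\item $T^g$ has infinite order on $X$;
\item every $T^g$-invariant subset of $X$ is measurable with respect to $\pi$;
\item $B$ is $g$-uniform.
\end{enumerate}
Then $X$ has a strictly ergodic model in which $\pi$ is continuous and which is $g$-uniform for all $g\in\mathcal V$.
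\end{thm}

With $B$ a point, this gives a model in which every ergodic $T^g$ is strictly ergodic. We claim no priority for that special case, which may be known to experts.

\subsection{Proof strategy and organization}
Section 2 collects the known results that we use. In Section 3 we describe the factor that controls the Host seminorm of two transformations as a two-sided skew product, and we make its cocycles continuous. This factor replaces the magic extension used in \cite{DS2}. Section 4 contains the proof of Theorem \ref{JK}. There we correct a partition on boxes whose faces are transverse to all lattice directions, and we resample its defective rows from their conditional distribution over $B$. Section 5 deduces Theorems \ref{main}--\ref{cubes}.

\section{Background Material}

\subsection{Systems and models}
Functions are real valued, and $\E_{n\in F}$ denotes the average over a finite set $F$. We write $\I_R$ for the $\sigma$-algebra of $R$-invariant sets.

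A \emph{model} of a system is an isomorphic system consisting of a compact metrizable space, commuting homeomorphisms and an invariant measure of full support. It is \emph{strictly ergodic} if this is the only invariant probability measure; it is then minimal. Every ergodic transformation of a nonatomic space has a strictly ergodic model on the Cantor set \cite{J,K}.

We use the Rokhlin lemma for free actions of finitely generated abelian groups, with towers shaped like large rectangles \cite{OW}.

\subsection{Host measures and seminorms}
For $J=\{i_1<\dots<i_k\}\subseteq[d]$, the \emph{Host measure} $\mu_J$ \cite{H} is defined inductively. Set $\mu_\emptyset=\mu$, and let $\mu_J$ be the relatively independent square of $\mu_{J\setminus\{i_k\}}$ over the invariant sets of the diagonal action of $T_{i_k}$. Its coordinates are indexed by the subsets of $J$.

This measure is invariant under the diagonal action and under the face transformations indexed by $J$. Reordering the transformations only reorders its coordinates. For $J\neq\emptyset$,
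\[\normm f_J=\Bigl(\int\bigotimes_{J'\subseteq J}f\,d\mu_J\Bigr)^{1/2^{k}}\]
is a seminorm on $L^\infty(\mu)$, and $\normm f_J\le\|f\|_{L^{2^k}}$. The mean ergodic theorem, applied $k$ times, gives
\begin{equation}\label{iterated}
\int\bigotimes_{J'\subseteq J}f_{J'}\,d\mu_J=\lim_{H_{i_k}}\cdots\lim_{H_{i_1}}\ \E_{m,m'\in\prod_{i\in J}[0,H_i)}\int\prod_{J'\subseteq J}f_{J'}\bigl(T^{m'}_{J'}T^m_{J\setminus J'}x\bigr)\,d\mu.
\end{equation}
In a model, let $\Q_J(\wh X)$ be the space of dynamical cubes of $(T_i)_{i\in J}$. By \eqref{iterated}, it carries $\mu_J$.

\subsection{Compact group extensions}
Let $(Y,\nu,\sigma)$ be ergodic and let $K$ be a compact metrizable group. A measurable map $\alpha\colon Y\to K$ defines the skew product $Y\times_\alpha K$, with transformation $(y,k)\mapsto(\sigma y,\alpha(y)k)$. We call $\alpha$ \emph{ergodic} if the skew product is ergodic for the product of $\nu$ and Haar measure. The maps $\theta(\sigma y)\alpha(y)\theta(y)^{-1}$, with $\theta\colon Y\to K$ measurable, are \emph{cohomologous} to $\alpha$. We need three classical facts; see \cite[Chapter 3]{G} and \cite[Chapter 3]{F}.
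\begin{itemize}
\item[(G1)] Every $\alpha$ is cohomologous to an ergodic map into a closed subgroup of $K$.
\item[(G2)] If $K$ is a compact group of automorphisms of an ergodic transformation, then that transformation is isomorphic to a skew product $Y\times_\alpha K$, with $K$ acting by right translations.
\item[(G3)] If $Y$ is strictly ergodic and $\alpha$ is continuous and ergodic, then $Y\times_\alpha K$ is strictly ergodic.
\end{itemize}

\subsection{Nilfactors}\label{nil}
The following facts are needed only for Theorem \ref{maind}. Suppose that each $T_i$ is ergodic, and let $\mathcal Z_k$ be the Host--Kra factors of $T_1$.
\begin{itemize}
\item[(N1)] The measure $\mu_J$ is the Host--Kra measure $\mu^{[|J|]}$ of $T_1$. Indeed, $\mu_J$ is symmetric in the transformations and depends on the first one only through its invariant sets \cite{H}. Hence $\normm f_J=0$ whenever $\E(f|\mathcal Z_{|J|-1})=0$ \cite{HK}.
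\item[(N2)] The factor $\mathcal Z_{d-1}$ has a model $Z$ that is an inverse limit of nilmanifolds on which all the $T_i$ act by translations \cite[Section 4]{FK}. Being ergodic, each $T_i$ is strictly ergodic on $Z$.
\item[(N3)] For $k\le d-1$, the factor $\mathcal Z_k$ is given by a continuous map $Z\to Z_k$. The support of $\mu^{[k+1]}$ in $Z^{2^{k+1}}$ is the space of $(k+1)$-dimensional dynamical cubes of $T_1$. The image in $Z_k$ of a vertex of such a cube is determined by the other vertices. See \cite{HKM,HK2}.
\end{itemize}

\section{The existence of a continuous characteristic factor}

In this section $(X,\mu,S,T)$ is ergodic and $\normm\cdot=\normm\cdot_{\{1,2\}}$. Given transformations $(Y,\sigma)$, $(W,\tau)$ and maps $\alpha\colon Y\to K$, $\beta\colon W\to K$, the \emph{two-sided skew product} is $B=Y\times W\times K$, with the product measure and
\begin{equation}\label{twosided}
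S(y,w,k)=(\sigma y,w,\alpha(y)k),\qquad T(y,w,k)=(y,\tau w,k\beta(w)^{-1}).
\end{equation}

\begin{thm}\label{base}
There is a factor map $\pi$ from $X$ to a two-sided skew product $B$, in which $Y,W$ are strictly ergodic and $\alpha,\beta$ are continuous and ergodic, with the following properties. Write $\B$ for the $\sigma$-algebra generated by $\pi$.
\begin{enumerate}
\item $\I_S\vee\I_T\subseteq\B$.
\item If $f\in L^\infty(\mu)$ and $\E(f|\B)=0$, then $\normm f=0$.
\item $B$ is strictly ergodic, and it is uniform for both $S$ and $T$.
\item Every $(y_i,w_i,k_i)_{i=0}^3\in\Q(B)$, with vertices in the order $\emptyset$, $\{1\}$, $\{2\}$, $\{1,2\}$, satisfies $y_3=y_1$, $w_3=w_2$ and $k_3=k_1k_0^{-1}k_2$.
\end{enumerate}
\end{thm}

We start with the measurable part. Descriptions of this factor by compact extensions go back to Conze and Lesigne \cite{CL}; see also Austin \cite{Au2}. We include a proof of the exact form that we need.

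\begin{lem}\label{measurable}
There is a factor map from $X$ to a measurable two-sided skew product, with $\alpha$ and $\beta$ ergodic, that satisfies \textup{(1)} and \textup{(2)}.
\end{lem}

\begin{proof}
Let $(W,\tau)$ be the factor defined by $\I_S$, with the transformation induced by $T$. It is ergodic. Write $w(x)$ for the factor map and $\mu_w$ for the conditional measures.

Consider the pairs $(\mathbf e,u)$, with $\mathbf e\in L^2(\mu;\R^m)$ and $u\colon W\to O(m)$ measurable, such that
\[\mathbf e(Tx)=u(w(x))\,\mathbf e(x).\]
Let $\mathcal H$ be the closed span of the products of a function in $L^\infty(\I_S)$ and a coordinate of such an $\mathbf e$.

We first show that $\normm f=0$ for bounded $f\perp\mathcal H$; this is the argument of \cite[Chapter 6]{F}. Put $\Phi=\E(f\otimes f|\I_{T\times T})$ in $L^2(\mu_{\{1\}})$. The symmetric kernel $\Phi$ defines a compact self-adjoint operator $\Phi_w$ on $L^2(\mu_w)$, and $T$ conjugates $\Phi_{\tau w}$ to $\Phi_w$. Thus the nonzero eigenvalues and their multiplicities do not depend on $w$. A measurable orthonormal basis of the eigenspaces belonging to one such eigenvalue is a vector $\mathbf e$ as above. So $f$ is orthogonal to all these eigenspaces for almost every $w$, and
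\[\normm f^4=\int_W\langle\Phi_wf,f\rangle_{\mu_w}\,dw=0.\]

By separability, countably many pairs $(\mathbf e_j,u_j)$ generate $\mathcal H$. Apply (G1) to the map $u=(u_j)$ into $\prod_jO(m_j)$, and multiply each $\mathbf e_j$ by the corresponding transfer function. This does not change $\mathcal H$. We may therefore assume that $u$ is an ergodic map into a closed subgroup $K'$. On $\widetilde X=X\times K'$ define the commuting transformations
\[S(x,k)=(Sx,k),\qquad T(x,k)=(Tx,u(w(x))k).\]
The $S$-invariant factor of $\widetilde X$ is $\widetilde W=W\times_uK'$, so $\widetilde X$ is ergodic.

Let $\widetilde Y$ be the $T$-invariant factor of $\widetilde X$, and let $\mathcal J$ be the $\sigma$-algebra generated by $\widetilde Y$ and $\widetilde W$. These two factors are independent: the conditional expectation on $\widetilde W$ of a $T$-invariant function is invariant under $S$ and $T$, hence constant. Writing $k=(k_j)$, the function $k_j^{-1}\mathbf e_j(x)$ is $T$-invariant and $k_j$ is $S$-invariant. Therefore $\mathcal H\subseteq L^2(\mathcal J)$.

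Right translations by $K'$ commute with $S$ and $T$, so they act on $\widetilde Y$. Let $K$ be the quotient of $K'$ by the kernel of this action, with quotient map $k\mapsto\bar k$. By (G2), $(\widetilde Y,S)=Y\times_\alpha K$, where $Y$ is the factor defined by $\I_T$ and $\alpha$ is ergodic. The map $\beta=\bar u$ is also ergodic.

The factor $\mathcal J$ now has independent coordinates $(y,k')\in Y\times K$ and $(w,k)\in W\times K'$. Its $K'$-invariant sets form the $\sigma$-algebra $\B$ generated by $(y,w,k'\bar k^{-1})$. This is a factor of $X$, it has the form \eqref{twosided}, and it satisfies (1). For $f\in L^\infty(\mu)$ the function $\E(f|\mathcal J)$ is $K'$-invariant, so it equals $\E(f|\B)$. If it vanishes, then $f\perp\mathcal H$, which gives (2).
\end{proof}

The next lemma is in the spirit of Rudolph's results on continuous representatives of cocycles \cite{R}.

\begin{lem}\label{cocycle}
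Let $(Y,\nu,\sigma)$ be ergodic and let $\alpha\colon Y\to K$ be measurable. Then $\alpha$ is cohomologous to a continuous map on some strictly ergodic model of $Y$.
\end{lem}

\begin{proof}
This is clear if $Y$ is finite. Otherwise we may assume that $Y$ is a strictly ergodic Cantor system. Fix clopen sets $Y=M_0\supseteq M_1\supseteq\cdots$ whose intersection is a point $y_0$, and a bi-invariant metric $\delta$ on $K$ with identity element $e$. Starting with $\alpha_0=\alpha$, we construct cohomologous maps $\alpha_n$ such that $\alpha_n$ is locally constant off $M_n$ and $\alpha_{n+1}=\alpha_n$ there.

Given $\alpha_n$, let $h$ bound the return times to $M_{n+1}$. Choose a locally constant $\alpha'\colon Y\setminus M_{n+1}\to K$ that equals $\alpha_n$ off $M_n$ and satisfies
\[\int_{Y\setminus M_{n+1}}\delta(\alpha',\alpha_n)\,d\nu\le 2^{-n}/h.\]
Define $\theta_n=e$ on $\sigma M_{n+1}$, and $\theta_n(\sigma y)=\alpha'(y)\theta_n(y)\alpha_n(y)^{-1}$ for $y\notin M_{n+1}$. The recursion has at most $h$ steps, so $\int\delta(\theta_n,e)\,d\nu\le2^{-n}$. The map
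\[\alpha_{n+1}(y)=\theta_n(\sigma y)\alpha_n(y)\theta_n(y)^{-1}\]
equals $\alpha'$ off $M_{n+1}$, as required.

The products $\theta_n\cdots\theta_0$ converge almost everywhere. Hence $\alpha_\infty=\lim\alpha_n$ is cohomologous to $\alpha$, and it is continuous off $y_0$.

Take the closure in $Y\times K^\Z$ of the points $(y,(\alpha_\infty(\sigma^iy))_{i\in\Z})$, with $y$ outside the orbit of $y_0$. Its projection to $Y$ is one-to-one over the complement of this null orbit. So it has a unique invariant measure. The support of that measure is a strictly ergodic model of $Y$, and $\alpha_\infty$ is a coordinate function on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
Apply Lemma \ref{cocycle} to the maps $\alpha$ and $\beta$ of Lemma \ref{measurable}, with transfer functions $\theta$ and $\theta'$. Change the last coordinate to $\theta(y)k\theta'(w)^{-1}$. This preserves the form \eqref{twosided} and properties (1) and (2).

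On $B=(Y\times K)\times W$, the map $S$ is the product of $Y\times_\alpha K$ and the identity. By (G3), $B$ is $S$-uniform and the limits are continuous functions of $w$. After inverting $k$, the same argument applies to $T$. Averaging first along $S$ and then along $T$ gives a constant, which proves (3).

The identities in (4) hold for the points $(b,S^ib,T^jb,S^iT^jb)$ by \eqref{twosided}, and they pass to the closure.
\end{proof}

\section{Strict ergodicity along directions}

This section proves Theorem \ref{JK}. Let $G$ be the quotient of $\Z^d$ by the subgroup that acts trivially on $X$. Since $G$ is abelian and the action is ergodic, $G$ acts freely. We have $G\cong\Z^r\times G_{\rm tor}$ with $r\ge1$, and we regard $\mathcal V$ as a subset of $G$. Let $\nu$ be the invariant measure of $B$.

Fix a finite alphabet $\Sigma$. The group $G$ acts on $\Omega=B\times\Sigma^G$ by $T^h(b,\omega)=(T^hb,\omega(\cdot+h))$. For a measurable partition $P\colon X\to\Sigma$, put $\mathbf P(x)=(P(T^hx))_{h\in G}$. The theorem follows from a statement about one partition.

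\begin{prop}\label{onepartition}
For every $P\colon X\to\Sigma$ and $\e>0$ there is $P'\colon X\to\Sigma$ with $\mu(P\ne P')\le\e$ and the following property. Let $B'\subseteq\Omega$ be the support of the law of $(\pi x,\mathbf P'(x))$. Then, for all $g\in\mathcal V$ and $f\in C(B')$, the averages $A_N^gf$ converge uniformly to an element of $C(B)$.
\end{prop}

Each correction of the partition creates seams, and the seams of infinitely many corrections must not pile up along one line. We prevent this by keeping them transverse and far apart. Separated blocks whose gaps are filled at lower levels are also used by Chandgotia and Meyerovitch \cite{CM}.

\subsection{Transverse boxes and gluing}
Choose a linear automorphism of $\R^r$ such that the entries in each row of its matrix are rationally independent. Composing it with $G\to\Z^r$ gives a homomorphism $\iota\colon G\to\R^r$. If $g$ has infinite order, then all coordinates of $\iota(g)$ are nonzero.

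We call elements of $G$ \emph{sites} and locate them in $\R^r$ by means of $\iota$. Distances are taken in the supremum norm, and $|h|=\|\iota(h)\|_\infty$. We use the following terms.
\begin{itemize}
\item A \emph{box} of side $L$ is a translate of $[0,L)^r$ in $\R^r$.
\item A \emph{$\gamma$-region} is a set $D=Q_0\setminus(Q_1\cup\dots\cup Q_m)$, $m\geq0$. Here $Q_1,\dots,Q_m$ are disjoint boxes contained in the box $Q_0$, and the boundaries of $Q_0,\dots,Q_m$ are at mutual distance at least $\gamma$. We write $\partial_RD$ for the set of sites of $D$ within distance $R$ of its boundary.
\item A \emph{$g$-segment} is a set $I=\{h,h+g,\dots,h+(m-1)g\}$. Its \emph{neighbors} are $h-g$ and $h+mg$.
\item A \emph{configuration} on $D$ is a map from the sites of $D$ to $\Sigma$.
\end{itemize}

\begin{lem}\label{geometry}
Let $g$ have infinite order, let $I$ be a $g$-segment, and let $R,L\ge1$. With constants depending only on $\iota$ and $g$:
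\begin{enumerate}
\item at most $O(R)$ sites of $I$ are within $R$ of the boundary of a given box;
\item $I$ meets $O(1+|I|/L)$ members of any disjoint family of boxes of side $L$;
\item $|I\cap\partial_RD|=O(R)(1+|I|/\gamma)$ for any $\gamma$-region $D$ with $\gamma\ge4R$.
\end{enumerate}
\end{lem}

\begin{proof}
The boundary of a box lies in $2r$ hyperplanes parallel to the coordinate hyperplanes, and $\iota(g)$ is transverse to each of them. This gives (1). For (2), cut $I$ into $O(1+|I|/L)$ pieces of diameter at most $L$; each piece meets at most $3^r$ boxes. For (3), cut $I$ into $O(1+|I|/\gamma)$ pieces of diameter at most $\gamma/4$. Each piece comes within $R$ of at most one of the boundaries defining $D$, so (1) applies.
\end{proof}

\begin{defn}
Let $\psi\in C(\Omega)$, $b\in B$ and $s,C>0$. A configuration $\omega$ on $D$ is \emph{$(g,\psi,s,C)$-balanced over $b$} if, for every extension $\widetilde\omega\in\Sigma^G$ of $\omega$ and every $g$-segment $I$ in $D$,
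\[\Bigl|\sum_{h\in I}\psi(T^h(b,\widetilde\omega))\Bigr|\le s|I|+\begin{cases}C&\text{if a neighbor of $I$ lies outside $D$,}\\3C&\text{otherwise.}\end{cases}\]
\end{defn}

Because the bound is stronger at the boundary, gluing does not increase $C$.

\begin{lem}\label{gluing}
Let $Q_1,\dots,Q_m\subseteq D$ be boxes at distance at least $\gamma$ from one another and from $\R^r\setminus D$. Let $\omega$ be a configuration on $D$. Suppose that its restrictions to each $Q_i$ and to $D\setminus\bigcup_iQ_i$ are $(g,\psi,s,C)$-balanced over $b$. Then $\omega$ is $(g,\psi,s+15C|g|/\gamma,C)$-balanced over $b$.
\end{lem}

\begin{proof}
Split a $g$-segment $I$ in $D$ into maximal runs that lie in one of the $m+1$ pieces. Each box contains at most one run, by convexity.

Suppose that $|g||I|\ge\gamma$. Then $I$ meets at most $2|g||I|/\gamma$ boxes, so it has at most $5|g||I|/\gamma$ runs. Their additive constants sum to at most $15C|g||I|/\gamma$.

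Suppose now that $|g||I|<\gamma$. Then $I$ meets at most one box. If there is a single run, the required bound is inherited from its piece. Otherwise there are two or three runs, and each has a neighbor outside its piece. Their constants sum to at most $3C$. In this case both neighbors of $I$ are at distance less than $\gamma$ from the box, so they lie in $D$, and $3C$ is the constant allowed.
\end{proof}

\subsection{The inductive construction}
Choose a countable dense subset of the unit ball of $C(\Omega)$, each of whose elements depends on only finitely many coordinates of $\omega$. Let $(g_n,\phi_n)_{n\ge1}$ list the pairs formed by an element of $\mathcal V$ and one of these functions, each pair infinitely often. Put $\e_n=2^{-n-1}\e$.

We shall choose $v_n\in C(B)$ with $|v_n|\le1$, and constants $C_n>0$. Write $\psi_n=\phi_n-v_n$. A configuration is \emph{$n$-good over $b$} if it is $(g_j,\psi_j,\e_j+\dots+\e_n,C_j)$-balanced over $b$ for every $j\le n$.

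At the same time we construct partitions $P_n$, numbers $\gamma_n\ge1$, and functions $\rho_n\ge0$ with $\int\rho_n\,d\mu\le\e_n$, that satisfy the following.

\begin{itemize}
\item[$(H_n)$] For all $x$ in an invariant set of full measure and every $\gamma_n$-region $D$, there is a configuration $\omega$ on $D$, $n$-good over $\pi x$, with
\[\#\{h\in D:\omega(h)\ne P_n(T^hx)\}\le\sum_{h\in D}\rho_n(T^hx)+|\partial_{\gamma_n}D|.\]
\end{itemize}

For $n=0$ take $P_0=P$, $\gamma_0=1$ and $\rho_0=0$. Now assume $(H_{n-1})$, and write $g=g_n$ and $\phi=\phi_n$. Implied constants below depend only on $G$, $\iota$ and $g$. Fix $0<\eta\le\min(1/4,\e_n/2)$, sufficiently small in terms of $\e_n$ and these constants.

\medskip
\noindent{\bf Step 1: the partition $P_n$.}
Choose $\gamma\ge\max(n,\gamma_{n-1})$ so large that $\phi$ depends only on the coordinates $h$ with $|h|\le\gamma$, and
\begin{equation}\label{gamma}
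15C_j|g_j|\le\eta\gamma\qquad(j<n).
\end{equation}
The \emph{core} of a box is the concentric box whose side is shorter by $2\gamma$. Given a disjoint family of boxes, a site is \emph{deep} if it lies in one of them at distance more than $2\gamma$ from its boundary. At a deep site $h$, the value $\phi(T^h(b,\omega))$ depends only on $b$ and on the restriction of $\omega$ to the core of that box.

By Lemma \ref{geometry}, we can fix $L>4\gamma$ with the following property. For every disjoint family of boxes of side $L$ and every $g$-segment $I$ with $|I|\ge L$,
\begin{equation}\label{deep}
\#\{h\in I:h\text{ lies in one of the boxes but is not deep}\}\le\eta|I|.
\end{equation}

Choose a basis of $\Z^r$ in which $g=(q,0,\dots,0,g')$, with $q\ge1$ and $g'\in G_{\rm tor}$. For integers $N\ge H$, define the \emph{brick}
\[F=[0,qN)\times[0,H)^{r-1}\times G_{\rm tor}\subseteq G.\]
It is the disjoint union of $p=qH^{r-1}|G_{\rm tor}|$ $g$-segments of length $N$, which we call its \emph{rows}. It is a fundamental domain for $\Lambda=qN\Z\times(H\Z)^{r-1}\times\{0\}$. It is also the set of sites of a half-open parallelepiped $\widetilde F$ whose translates by $\iota(\Lambda)$ tile $\R^r$.

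Fix $H\ge L$ so large that, for every $N\ge H$,
\begin{equation}\label{brick}
\#\{t\in F:t\text{ is within $L$ of }\partial\widetilde F\}\le\eta|F|.
\end{equation}
The length $N$ will be chosen later. Note that $p$ does not depend on it.

Take a Rokhlin tower over a very large rectangle of $G$. Inside the corresponding parallelepiped of $\R^r$, place those boxes of a grid of side $L$ that fit. This gives a measurable disjoint family $\mathcal Q_n(x)$ of boxes of side $L$, with $\mathcal Q_n(T^hx)=\mathcal Q_n(x)-\iota(h)$, such that
\begin{equation}\label{tower}
\mu\{x:0\text{ lies in no box of }\mathcal Q_n(x)\}\le\eta^3/p^2.
\end{equation}

For $x$ in the base of the tower, replace $\mathbf P_{n-1}(x)$ on each core by a configuration provided by $(H_{n-1})$. To keep the choice measurable, take the first such configuration in a fixed order. Leave $P_{n-1}$ unchanged elsewhere. This defines $P_n$, and
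\begin{equation}\label{goodcores}
\mathbf P_n(x)\text{ is $(n-1)$-good over $\pi x$ on every core of }\mathcal Q_n(x).
\end{equation}
By \eqref{deep} and invariance of $\mu$, the probability that $0$ lies in a box without being deep is at most $\eta$. The sites of a core within $\gamma_{n-1}$ of its boundary are not deep. Hence
\begin{equation}\label{change}
\mu(P_n\ne P_{n-1})\le\int\rho_{n-1}\,d\mu+\e_n .
\end{equation}

\medskip
\noindent{\bf Step 2: the function $v_n$.}
Define $\zeta(x)=\phi(\pi x,\mathbf P_n(x))$ if $0$ is deep for $\mathcal Q_n(x)$, and $\zeta(x)=0$ otherwise. By hypothesis (2) of Theorem \ref{JK}, the function $\bar\zeta=\E(\zeta|\I_{T^g})$ is measurable with respect to $\pi$. Fix $N\ge H$ such that $\|A^g_N\zeta-\bar\zeta\|_1\le\eta^2/p$.

A \emph{pattern over $b$} is a disjoint family of boxes of side $L$, with a configuration that is $(n-1)$-good over $b$ on each core, such that every row of $F$ has at most $2\eta N$ sites that are not deep.

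Call $x$ \emph{regular} if $\mathcal Q_n(x)$, with the configurations given by $\mathbf P_n(x)$, is a pattern over $\pi x$. By \eqref{deep}, \eqref{tower} and Markov's inequality, the irregular points have measure at most $\eta^2/p$.

For regular $x$, let $\Theta(x)$ be this pattern. For irregular $x$, let $\Theta(x)$ consist of the boxes of a fixed grid of side $L$, with the cores filled measurably by means of $(H_{n-1})$. By \eqref{deep}, this too is a pattern over $\pi x$.

For $t\in F$, put $\zeta_t(x)=\phi(T^t(\pi x,\omega))$ if $t$ is deep for $\Theta(x)$, where $\omega$ is any extension of the configurations of $\Theta(x)$. Otherwise put $\zeta_t(x)=0$. For regular $x$ we have $\zeta_t(x)=\zeta(T^tx)$. So if $I$ is a row of $F$ with first site $t_I$, the function $M_I=\E_{t\in I}\zeta_t$ satisfies
\begin{equation}\label{rows}
\|M_I-\bar\zeta\circ T^{t_I}\|_1\le3\eta^2/p.
\end{equation}

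Let $(\chi_a)$ be a finite partition of unity on $B$ by nonzero continuous functions. Let $\mu_a$ be the probability measure proportional to $(\chi_a\circ\pi)\,d\mu$, and put
\[E_\chi f=\sum_a\Bigl(\int f\,d\mu_a\Bigr)\chi_a\in C(B).\]
This is a contraction from $L^1(\mu)$ to $L^1(\nu)$. As the diameters of the supports tend to zero, $E_\chi(u\circ\pi)\to u$ in $L^1(\nu)$ for every $u\in L^1(\nu)$: this is clear for continuous $u$, and follows in general by density.

Choose the supports so small that two conditions hold. First, by \eqref{rows}, we can ensure that
\begin{equation}\label{rows2}
\|M_I-(E_\chi M_I)\circ\pi\|_1\le7\eta^2/p\quad\text{for every row }I.
\end{equation}
Second, whenever $b,b'$ lie in a common support,
\begin{equation}\label{mesh}
|\psi(T^t(b,\omega))-\psi(T^t(b',\omega))|\le\eta
\end{equation}
for all $t\in F$, all $\omega\in\Sigma^G$ and all $\psi\in\{\psi_1,\dots,\psi_{n-1},\phi\}$.

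Call $x$ \emph{typical} if it is regular and $|M_I(x)-E_\chi M_I(\pi x)|\le\eta$ for all $p$ rows. By \eqref{rows2}, the set $Y_0$ of points that are not typical has measure at most $8\eta$. Finally, define
\[w_t=E_\chi\zeta_t,\qquad v_n=\E_{t\in F}\,w_t\circ T^{-t},\qquad\rho=\E_{t\in F}\,1_{Y_0}\circ T^{-t}.\]

\medskip
\noindent{\bf Step 3: filling a large box.}

\smallskip
\noindent{\bf Claim.} \emph{There is $\ell\ge L$ with the following property. For almost every $x$ and every box $V$ of side $\ell$, one can find disjoint boxes of side $L$ in $V$, with configurations on their cores, such that:}
\begin{itemize}
\item[(a)] \emph{each configuration is $(g_j,\psi_j,\e_j+\dots+\e_{n-1}+\eta,C_j)$-balanced over $\pi x$, for all $j<n$;}
\item[(b)] \emph{for every $\widetilde\omega\in\Sigma^G$ extending these configurations and every $g$-segment $I$ in $V$, we have $\sum_{h\in I}\psi_n(T^h(\pi x,\widetilde\omega))=O(\eta\ell)$;}
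\item[(c)] \emph{every such $\widetilde\omega$ differs from $\mathbf P_n(x)$ at no more than}
\[\sum_{h\in V}\bigl(2\rho(T^hx)+O(\eta)\bigr)\]
\emph{sites of $V$.}
\end{itemize}

\smallskip
Put $b=\pi x$ and $\Delta=N+\operatorname{diam}\widetilde F$. Fix a large $\ell'\ge\Delta/\eta$, and let $\ell$ be a large multiple of $\ell'$. Divide $V$ into boxes $U$ of side $\ell'$. We make the following random choices, independently for the different boxes $U$.

Choose $k_0$ uniformly in $F$, and tile $\R^r$ by the bricks $\widetilde F+\iota(k)$ with $k\in k_0+\Lambda$. Each site $h$ of $U$ is then $k(h)+t(h)$, with $k(h)\in k_0+\Lambda$ and $t(h)\in F$, and $t(h)$ is uniformly distributed on $F$. We \emph{use} the bricks contained in $U$.

For a used brick with origin $k$, put $y=T^kx$. If $y$ is typical, let $y'=y$. Otherwise choose an index $a$ with probability $\chi_a(\pi y)$, and then choose $y'$ with law $\mu_a$. Translate the pattern $\Theta(y')$ by $k$, and \emph{retain} those of its boxes that are contained in the brick.

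The retained boxes are disjoint, and (a) follows from \eqref{mesh}. Call a site \emph{safe} if it is deep in a retained box. A site $h$ of a used brick is safe as soon as $t(h)$ is deep for $\Theta(y')$ and at distance more than $L$ from $\partial\widetilde F$.

Put $\kappa(h)=\zeta_{t(h)}(y')$ for $h$ in a used brick, and $\kappa(h)=0$ otherwise. For a $g$-segment $I$ in $V$, set
\[\xi_1=\sum_{h\in I}\bigl(\kappa(h)-v_n(T^hb)\bigr),\qquad\xi_2=\#\{h\in I:h\text{ is not safe}\}.\]
By \eqref{mesh}, the sum in (b) has absolute value at most $|\xi_1|+\eta|I|+2\xi_2$. Also $|I|=O(\ell)$.

We estimate the expectations of $\xi_1$ and $\xi_2$. Fix $U$ and condition on $k_0$. By Lemma \ref{geometry}(1), all but $O(\Delta)$ sites of $I\cap U$ belong to rows of used bricks that are entirely contained in $I$. On such a row, the sum of
\[\kappa(h)-w_{t(h)}(T^{k(h)}b)\]
has absolute value at most $\eta N$ if $y$ is typical. If $y$ is not typical, this sum has expectation zero, by the definition of $E_\chi$. Next we average over $k_0$. For each $h$, the expectation of $w_{t(h)}(T^{k(h)}b)$ is exactly $v_n(T^hb)$. So the contribution of $U$ to $\E\xi_1$ has absolute value at most $\eta|I\cap U|+O(\Delta)$.

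By the definition of a pattern and \eqref{brick}, the contribution of $U$ to $\E\xi_2$ is at most $3\eta|I\cap U|+O(\Delta)$. The segment $I$ meets $O(\ell/\ell')$ boxes $U$. Hence $\E\xi_1$ and $\E\xi_2$ are both $O(\eta\ell)$.

Each $\xi_i$ is a sum of $O(\ell/\ell')$ independent variables of size $O(\ell')$. Hoeffding's inequality gives
\[\mathbb P\bigl(|\xi_i-\E\xi_i|>\eta\ell\bigr)\le2\exp(-c\eta^2\ell/\ell'),\]
where $c>0$ depends only on $G,\iota,g$. There are $O(\ell^{r+1})$ $g$-segments in $V$. So for large $\ell$, independent of $x$ and $V$, property (b) holds with probability greater than $1/2$.

For (c), observe that $\widetilde\omega(h)=P_n(T^hx)$ at every safe site whose brick has a typical point $y$. The sites that are not safe always form a proportion $O(\eta)$ of $V$. Indeed, the sites outside used bricks are within $\Delta$ of the boundary of some $U$, and in each used brick the proportion of sites that are not safe is at most $3\eta$. The expected number of sites with $T^{k(h)}x\in Y_0$ is $\sum_{h\in V}\rho(T^hx)$. By Markov's inequality, (c) holds with probability at least $1/2$.

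Some outcome therefore satisfies (a), (b) and (c). This proves the Claim.

\medskip
\noindent{\bf Step 4: proof of $(H_n)$.}
Put $\gamma_n=\ell/\eta$, and let $\rho_n=2\rho+O(\eta)$ be the function in (c). Then $\int\rho_n\,d\mu=O(\eta)\le\e_n$.

Let $D$ be a $\gamma_n$-region. Tile $\R^r$ by boxes of side $\ell$, and apply the Claim to those contained in $D$. The resulting cores are at distance at least $\gamma$ from one another and from $\R^r\setminus D$. Removing them from $D$ leaves a $\gamma$-region, which we fill with an $(n-1)$-good configuration by $(H_{n-1})$. This defines $\omega$ on $D$.

For $j<n$, property (a), Lemma \ref{gluing} and \eqref{gamma} show that $\omega$ is balanced for $(g_j,\psi_j)$ with constant $C_j$ and slope at most
\[\e_j+\dots+\e_{n-1}+2\eta\le\e_j+\dots+\e_n.\]

For $j=n$, let $I$ be a $g$-segment in $D$. It meets $O(1+|I|/\ell)$ of the boxes to which we applied the Claim, and its remaining sites lie in $\partial_\ell D$. By (b) and Lemma \ref{geometry}(3), for every extension $\widetilde\omega$ of $\omega$,
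\[\Bigl|\sum_{h\in I}\psi_n(T^h(\pi x,\widetilde\omega))\Bigr|\le O(\eta\ell)\Bigl(1+\frac{|I|}\ell\Bigr)+O(\ell)\Bigl(1+\frac{|I|}{\gamma_n}\Bigr)=O(\eta)|I|+O(\ell).\]
Let $C_n$ be the last term. By the choice of $\eta$, the configuration $\omega$ is $n$-good. The bound on the number of changed sites follows from (c). This completes the induction.

\subsection{Proof of the general statement}

\begin{proof}[Proof of Proposition \ref{onepartition}]
By \eqref{change}, the sum of the measures $\mu(P_n\ne P_{n-1})$ is at most $2\sum_{n\ge1}\e_n=\e$. Hence $P_n$ is eventually constant almost everywhere, and its limit $P'$ satisfies $\mu(P'\ne P)\le\e$.

Fix $j$ and $M$. With probability tending to $1$ as $n\to\infty$, the site $0$ is deep for $\mathcal Q_n(x)$. In that case a core contains all sites $h$ with $|h|\le n$. So \eqref{goodcores} gives, in the limit,
\[\bigl|A_M^{g_j}(\phi_j-v_j)\bigr|\le2\e_j+3C_j/M\]
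at $(\pi x,\mathbf P'(x))$ for almost every $x$. By continuity this holds on all of $B'$.

Since $B$ is $g_j$-uniform, $A_M^{g_j}v_j$ converges uniformly to an element of $C(B)$. Each pair $(g,\phi)$ occurs for arbitrarily large $j$. Therefore $A^g_M\phi$ is uniformly Cauchy on $B'$ and its limit lies in $C(B)$. The general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JK}]
Let $B'$ be as in Proposition \ref{onepartition}, and fix $g\in\mathcal V$. An invariant measure on $B'$ projects to $\nu$. It gives $f\in C(B')$ the same integral as $\lim_NA_N^gf\in C(B)$. So $B'$ is strictly ergodic, and the hypotheses of the theorem hold with $B'$ in place of $B$.

Take a sequence of sets that is dense in the measure algebra of $X$ and in which every set is repeated infinitely often. Apply the proposition to their indicator functions in turn, with errors tending to zero. We get a tower of continuous factor maps $B\leftarrow B'\leftarrow B''\leftarrow\cdots$. Its inverse limit is strictly ergodic and $g$-uniform for all $g\in\mathcal V$. The corresponding $\sigma$-algebra contains each set of the sequence modulo null sets, so the inverse limit is a model of $X$.
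\end{proof}

\section{Applications to uniform convergence}

Let $\wh X$ be a model and let $J\subseteq[d]$ be nonempty. For $f\in C(\wh X)$, define
\[N_J(f)=\limsup_{\min_i|I_i|\to\infty}\ \sup_{x,\,(c_i)}\Bigl|\E_{n\in\prod_{i\in J}I_i}f(T_J^nx)\prod_{i\in J}c_i(n)\Bigr|.\]
Here $c_i$ runs over the functions on $\Z^J$ that are bounded by $1$ and do not depend on $n_i$.

\begin{lem}\label{box}
If the group generated by $(T_i)_{i\in J}$ is uniquely ergodic on $\wh X$, then $N_J(f)\le\normm f_J$.
\end{lem}

\begin{proof}
Let $k=|J|$ and $\Pi=\prod_{i\in J}[0,H_i)$. Consider the nonnegative continuous function
\[\Box f(x)=\E_{m,m'\in\Pi}\prod_{J'\subseteq J}f\bigl(T^{m'}_{J'}T^m_{J\setminus J'}x\bigr).\]
Applying the Cauchy--Schwarz inequality once in each variable bounds the average of $f(T_J^nx)\prod_ic_i(n)$ over $a+\Pi$ by $\Box f(T_J^ax)^{1/2^k}$.

Average this bound over $a\in\prod_iI_i$. The result controls the average over $\prod_iI_i$, up to an error $O(\|f\|_\infty\sum_iH_i/|I_i|)$. By Jensen's inequality and unique ergodicity, $N_J(f)^{2^k}\le\int\Box f\,d\mu$. We conclude by \eqref{iterated}.
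\end{proof}

Call $u\in C(\wh X)$ \emph{$J$-closed} if there is a continuous function $U$ such that
\[u(x_J)=U\bigl((x_{J'})_{J'\subsetneq J}\bigr)\quad\text{for all }(x_{J'})_{J'\subseteq J}\in\Q_J(\wh X).\]
By compactness and Tietze's theorem, it is enough that $u(x_J)$ be determined by the other vertices.

\begin{prop}\label{criterion}
Suppose that, for every nonempty $J\subseteq[d]$, every $f\in C(\wh X)$ and every $\e>0$, there is a $J$-closed $u$ with $N_J(f-u)\le\e$. Then the averages \eqref{cubic} converge uniformly for all continuous $f_J$.
\end{prop}

\begin{proof}
Let $\mathcal D$ be a family of subsets of $[d]$, closed under taking subsets, such that $f_J=1$ for $J\notin\mathcal D$. We argue by induction on $|\mathcal D|$. The case $\mathcal D=\{\emptyset\}$ is trivial. We may assume that all the $f_J$ are bounded by $1$.

Let $J$ be a maximal element of $\mathcal D$. Every other member of $\mathcal D$ omits some $i\in J$. So, once $x$ and the variables outside $J$ are fixed, the product of the other factors in \eqref{cubic} has the form $\prod_{i\in J}c_i(n)$. Replacing $f_J$ by a $J$-closed $u$ with $N_J(f_J-u)\le\e$ thus changes the averages by at most $\e+o(1)$, uniformly in $x$.

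By the Stone--Weierstrass theorem, $U$ is within $\e$ of a finite sum of products $\prod_{J'\subsetneq J}a_{J'}(x_{J'})$ of continuous functions. Substituting this sum for $u$ gives a finite sum of averages associated with $\mathcal D\setminus\{J\}$. These converge uniformly by induction. As $\e$ is arbitrary, the original averages are uniformly Cauchy.
\end{proof}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi\colon X\to B$ be given by Theorem \ref{base}. We first find a strictly ergodic model $\wh X$ in which $\pi$ is continuous and which is uniform for $S$ and $T$.

If $S$ and $T$ both have infinite order, this is Theorem \ref{JK} with $\mathcal V=\{(1,0),(0,1)\}$. If $T^q=\id$ for some $q\geq 1$, then
\[\normm f^4=\frac1q\sum_{j=0}^{q-1}\|\E(f\cdot f\circ T^j|\I_S)\|_2^2\ge\frac1q\|f\|_2^4.\]
So Theorem \ref{base}(2) shows that $\pi$ is an isomorphism, and we take $\wh X=B$. The case in which $S$ has finite order is symmetric.

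We check the hypothesis of Proposition \ref{criterion}. For $J=\{1\}$, the uniform limit $u$ of the $S$-averages of $f$ is continuous and $S$-invariant. Hence it is $J$-closed, and $N_J(f-u)=0$. The same argument applies to $J=\{2\}$.

For $J=\{1,2\}$, choose $u\in C(B)$ with $\|\E(f|\B)-u\circ\pi\|_4\le\e$. Then $u\circ\pi$ is $J$-closed by Theorem \ref{base}(4). Lemma \ref{box} and Theorem \ref{base}(2) give
\[N_J(f-u\circ\pi)\le\normm{f-\E(f|\B)}+\|\E(f|\B)-u\circ\pi\|_4\le\e.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{maind}]
If $X$ is finite, the summands in \eqref{cubic} are periodic in $n$ and the result is clear. Otherwise every $T_i$ has infinite order. Apply Theorem \ref{JK} to the factor $Z$ of (N2), with $\mathcal V$ the standard basis of $\Z^d$. In the resulting model $\wh X$, the $T_i$-averages of a continuous function converge uniformly. The limit is constant, since $T_i$ is ergodic and the measure has full support. So every $T_i$ is uniquely ergodic, and Lemma \ref{box} applies to every nonempty $J$.

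Let $k=|J|-1$. By (N1) and (N3), the support of $\mu_J$ over $Z$ is the space of $(k+1)$-dimensional cubes of $T_1$. It contains the diagonal and is invariant under the face transformations indexed by $J$. Hence it contains $\Q_J(Z)$. By (N3), every continuous function on $Z_k$ lifts to a $J$-closed function on $\wh X$.

Given $f\in C(\wh X)$, choose such a function $u$ within $\e$ of $\E(f|\mathcal Z_k)$ in $L^{2^{|J|}}$. By (N1) and Lemma \ref{box}, $N_J(f-u)\le\e$. Proposition \ref{criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubes}]
Let the $f_J$ be continuous, and let $D\in C(\wh X)$ be the uniform limit of \eqref{cubic}. Average $\bigotimes_Jf_J$ over the face transformations with exponents in $[0,N)^d$. At the cube $(T^a_Jx)_J$, the result is the average \eqref{cubic} at $x$ over $a+[0,N)^d$. It therefore tends to $D(x)$ uniformly in $x$ and $a$. These cubes are dense, so the face averages converge to $D(x_\emptyset)$ uniformly on $\Q(\wh X)$.

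Consequently, if $\lambda$ is a probability measure on $\Q(\wh X)$ invariant under the face transformations, with first marginal $\lambda_\emptyset$, then
\[\int\bigotimes_Jf_J\,d\lambda=\int D\,d\lambda_\emptyset.\]
Thus $\lambda$ is determined by $\lambda_\emptyset$.

The cubes with first vertex $x$ form a nonempty compact set invariant under the face transformations. Taking $\lambda_\emptyset=\delta_x$ shows that it carries exactly one invariant probability measure.

If $\lambda$ is $\mathcal G$-invariant, then $\lambda_\emptyset$ is the unique invariant measure of $\wh X$. So $\lambda$ is the Host measure $\mu_{[d]}$. Finally, $(\Q(\wh X),\mathcal G)$ is minimal because $\wh X$ is minimal; see \cite{DS1} and \cite[Proposition 4.8]{DS3}.
\end{proof}

\begin{rem}\label{obstruction}
Let $(W,\tau)$ be nontrivial and weakly mixing. Take $X=W\times W$, $S=\tau\times\id$ and $T=\id\times\tau$. We claim that there is no model in which $\frac1N\sum_{n<N}f(S^nx)f'(T^nx)$ converges uniformly for all continuous $f,f'$.

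Such a model would be uniform for $S$ and for $T$, as one sees by taking $f'=1$ or $f=1$. Its continuous $T$-invariant and $S$-invariant functions would then define two models $W_1,W_2$ of $W$. The model would map onto $W_1\times W_2$, since the product measure has full support. For $f\in C(W_1)$ and $f'\in C(W_2)$, the averages above are the ergodic averages of $f\otimes f'$ under $\tau\times\tau$. By weak mixing their uniform limit would be constant, so $W_1\times W_2$ would be uniquely ergodic for $\tau\times\tau$. But the diagonal joining of $W$ is a second invariant measure.

The same argument shows that no model of this system is uniform for $S$, $T$ and $ST$ at once. So the directions in Theorem \ref{JK} cannot be prescribed without conditions on the base.
\end{rem}

\begin{thebibliography}{99}

\bibitem{As} I. Assani, \emph{Pointwise convergence of ergodic averages along cubes}, J. Anal. Math. 110 (2010).

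\bibitem{Au} T. Austin, \emph{On the norm convergence of non-conventional ergodic averages}, Ergodic Theory Dynam. Systems 30 (2010).

\bibitem{Au2} T. Austin, \emph{Extensions of probability-preserving systems by measurably-varying homogeneous spaces and applications}, Fund. Math. 210 (2010).

\bibitem{B} V. Bergelson, \emph{The multifarious Poincar\'e recurrence theorem}, in Descriptive set theory and dynamical systems, London Math. Soc. Lecture Note Ser. 277, 2000.

\bibitem{CM} N. Chandgotia and T. Meyerovitch, \emph{Borel subsystems and ergodic universality for compact $\Z^d$-systems via specification and beyond}, Proc. Lond. Math. Soc. 123 (2021).

\bibitem{Chu} Q. Chu, \emph{Convergence of multiple ergodic averages along cubes for several commuting transformations}, Studia Math. 196 (2010).

\bibitem{CF} Q. Chu and N. Frantzikinakis, \emph{Pointwise convergence for cubic and polynomial multiple ergodic averages of non-commuting transformations}, Ergodic Theory Dynam. Systems 32 (2012).

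\bibitem{CL} J.-P. Conze and E. Lesigne, \emph{Th\'eor\`emes ergodiques pour des mesures diagonales}, Bull. Soc. Math. France 112 (1984).

\bibitem{DS1} S. Donoso and W. Sun, \emph{Dynamical cubes and a criteria for systems having product extensions}, arXiv:1406.1220.

\bibitem{DS2} S. Donoso and W. Sun, \emph{A pointwise cubic average for two commuting transformations}, arXiv:1410.4887.

\bibitem{DS3} S. Donoso and W. Sun, \emph{Pointwise convergence of some multiple ergodic averages}, arXiv:1609.02529.

\bibitem{FK} N. Frantzikinakis and B. Kra, \emph{Convergence of multiple ergodic averages for some commuting transformations}, Ergodic Theory Dynam. Systems 25 (2005).

\bibitem{F} H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton Univ. Press, 1981.

\bibitem{G} E. Glasner, \emph{Ergodic theory via joinings}, Amer. Math. Soc., 2003.

\bibitem{GL} Y. Gutman and Z. Lian, \emph{Maximal pronilfactors and a topological Wiener--Wintner theorem}, Israel J. Math.

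\bibitem{H} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009).

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).

\bibitem{HK2} B. Host and B. Kra, \emph{Nilpotent structures in ergodic theory}, Amer. Math. Soc., 2018.

\bibitem{HKM} B. Host, B. Kra and A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. 224 (2010).

\bibitem{HSY} W. Huang, S. Shao and X. Ye, \emph{Strictly ergodic models and the convergence of non-conventional pointwise ergodic averages}, arXiv:1312.7213.

\bibitem{J} R. I. Jewett, \emph{The prevalence of uniquely ergodic systems}, J. Math. Mech. 19 (1969/70).

\bibitem{K} W. Krieger, \emph{On unique ergodicity}, Proc. Sixth Berkeley Symposium, Vol. II, 1972.

\bibitem{O1} OpenAI, \emph{Annular variation of the triangular Hilbert transform at the symmetric point}, preprint, 2026, github.com/openai/math.

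\bibitem{O2} OpenAI, \emph{Pointwise multiple ergodic averages for mixing transformations}, preprint, 2026, github.com/openai/math.

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Anal. Math. 48 (1987).

\bibitem{R} D. Rudolph, \emph{$\Z^n$ and $\R^n$ cocycle extensions and complementary algebras}, Ergodic Theory Dynam. Systems 6 (1986).

\bibitem{W} B. Weiss, \emph{Strictly ergodic models for dynamical systems}, Bull. Amer. Math. Soc. 13 (1985).

\bibitem{W2} B. Weiss, \emph{On the Jewett--Krieger theorem for amenable groups}, arXiv:2501.04445.

\end{thebibliography}

\end{document}
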